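\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ti}{\mathfrak{t}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\BONE}{\mathbf{1}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[The second homotopy group of the space of commuting pairs]
{A short computation of the second homotopy group of the space of commuting
pairs in a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
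Let $G$ be a compact, simple, simply connected Lie group. Adem, G\'omez and
Gritschacher proved that the space of commuting pairs in $G$ and its quotient
by conjugation both have infinite cyclic second homotopy group, and that the
quotient map multiplies by the least common multiple of the coroot integers.
We give a short proof, uniform in $G$, based on the Mayer--Vietoris sequence.
It exhibits both groups as groups of linear relations among the coroots of the
extended Dynkin diagram. We also recover their description of the second
homology group when $G$ is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group. The commuting pairs in $G$ form a
closed subspace $\Hom(\Z^2,G)$ of $G^2$. Its quotient $\Rep(\Z^2,G)$ by
simultaneous conjugation parametrizes flat $G$-bundles on the two-dimensional
torus. We write $\Hom(\Z^2,G)_{\BONE}$ for the path component of $(1,1)$.

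The quotient has been understood for a long time. For $G$ simple and simply
connected it is a weighted projective space, by work of Looijenga
\cite{Looijenga} and of Bernstein and Schwarzman \cite{BS}; see also Borel,
Friedman and Morgan \cite{BFM}. The homotopy theory of the spaces of commuting
elements themselves was taken up by Adem and Cohen \cite{AC}. The fundamental
groups of these spaces and of their quotients were found in \cite{GPS} and
\cite{BLR}, respectively. In degree two, Adem, G\'omez and Gritschacher
\cite[Theorems 1.1 and 1.2]{AGG} obtained the following two results, and the
purpose of this article is to give a simpler proof of them.

\begin{theorem}[Theorem \ref{thm:semisimple}] \label{thm:semisimpleintro}
If $G$ is a compact connected semisimple Lie group whose Lie algebra has $s$
simple factors, then there is an exact sequence
\[
0\to \Z^s\to H_2(\Hom(\Z^2,G)_{\BONE};\Z)\to H_2(\pi_1(G)^2;\Z)\to 0\,.
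\]
\end{theorem}

This is a consequence of their main theorem, which concerns a simple and simply
connected group of rank $r$. Let $\alpha_1^\vee,\dots,\alpha_r^\vee$ be the
simple coroots and $\alpha_0^\vee$ the coroot of the lowest root. The
\emph{coroot integers} are the positive integers $n_i^\vee$ determined by
\begin{equation} \label{eq:relation}
n_0^\vee\alpha_0^\vee+n_1^\vee\alpha_1^\vee+\dots+n_r^\vee\alpha_r^\vee=0\,,
\qquad n_0^\vee=1\,.
\end{equation}

\begin{theorem}[Theorem \ref{thm:main}] \label{thm:mainintro}
For $G$ compact, simple and simply connected, the groups $\pi_2(\Hom(\Z^2,G))$
and $\pi_2(\Rep(\Z^2,G))$ are infinite cyclic. The quotient map sends a
generator of the first to $D$ times a generator of the second, where
$D=\lcm\{n_0^\vee,\dots,n_r^\vee\}$.
\end{theorem}

The integer $D$ is the Dynkin index of $G$, that is, the greatest common
divisor of the Dynkin indices of its representations
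(see \cite[Proposition 4.7]{KN} and \cite[Proposition 2.6]{LS}). We will not
need this interpretation.

The proof in \cite{AGG} filters $\Hom(\Z^2,G)$ by equivariant cells and studies
the resulting spectral sequence in Bredon homology. This requires the component
groups of the centralizers of commuting pairs. For each prime, the locus in
$\Rep(\Z^2,G)$ where the prime divides the order of the component group is
shown to have the homotopy type of a weighted projective space, whose homology
is known from \cite{Kawasaki}. The groups $E_7$ and $E_8$ need an additional
argument.

None of these steps is used here. We cover both spaces by $r+1$ open sets,
according to the conjugacy class of the first element of the pair. The
Mayer--Vietoris sequence then expresses the second homology group through the
\emph{fundamental} groups of these sets and of their pairwise intersections,
which are quotients of the coroot lattice. With
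$\n=(n_0^\vee,\dots,n_r^\vee)$, the outcome is that the map in
Theorem \ref{thm:mainintro} is the inclusion
\[
\Z\,\n\;\subseteq\;\tfrac1D\Z\,\n
\]
inside the line of rational relations among $\alpha_0^\vee,\dots,\alpha_r^\vee$.
Apart from elementary algebraic topology and root systems, the proof relies only
on the four textbook facts listed in Section \ref{sec:facts}. In particular, it
does not use the classification of simple groups, and the simple connectivity of
the two spaces is proved along the way.

Several ingredients come from earlier work. The open cover is pulled back from
the cover of $G$ used by Meinrenken \cite{Meinrenken}, and Li and Nadler
\cite{LN} use an analogous cover of the stack of semistable bundles on an
elliptic curve. The corresponding homotopy colimit decomposition of
$\Hom(\Z^2,G)$ is due to Kishimoto and Takeda \cite{KT}, who apply it to torsion
and to homology in the top degrees. For $\Rep(\Z^2,G)$ the decomposition already
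appears in \cite[Section 5.3]{AGG}, and our proof of Lemma \ref{lem:rep} follows
the idea used there of contracting an alcove to its barycenter.
Lemma \ref{lem:lattice} is modelled on the comparison of Cartier and Weil
divisors on a toric variety \cite[Sections 3.3 and 3.4]{Fulton}. What we add is
the observation that homology relative to the intersection of all the open sets
reduces the whole theorem to that lemma.

In Section \ref{sec:cover} we construct the cover and describe its members.
In Section \ref{sec:homology} we assemble them and compute the second homology
groups. The two theorems are deduced in Section \ref{sec:proofs}. Homology
has integer coefficients throughout.

\section{An open cover indexed by the vertices of the alcove} \label{sec:cover}

\subsection{Standard facts} \label{sec:facts}

Let $K$ be a compact connected Lie group with maximal torus $T$ and Weyl group
$W_K$, and let $K/\Ad$ be its space of conjugacy classes. Write $\ti$ for the
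Lie algebra of $T$ and $\Lambda=\ker(\exp\co\ti\to T)=\pi_1(T)$. We regard roots
as real linear forms on $\ti$, so that $\exp(a)$ acts on the root space of
$\alpha$ by $e^{2\pi i\alpha(a)}$. The coroots span a sublattice
$Q_K^\vee\subseteq\Lambda$. An \emph{alcove} is the closure of a component of
the set of points of $\ti$ at which no root takes an integer value.

\begin{itemize}
\item[(F1)] The map $\Lambda\to\pi_1(K)$ is surjective with kernel $Q_K^\vee$,
the space $K/T$ is simply connected, and $\pi_2(K)=0$. See \cite[V.7]{BD}.
\item[(F2)] The group $\Lambda\rtimes W_K$ permutes the alcoves, and its
subgroup $Q_K^\vee\rtimes W_K$ does so simply transitively. If
$\Omega\leqslant\Lambda\rtimes W_K$ is the stabilizer of an alcove $B$, then
$\exp$ induces a homeomorphism $B/\Omega\cong K/\Ad$.
See \cite[IX \S5.2]{Bourbaki}.
\item[(F3)] If $K$ is simply connected, then every element of $K$ has connected
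centralizer. See \cite[IX \S5.3]{Bourbaki}.
\end{itemize}
We also need Hopf's exact sequence.
\begin{itemize}
\item[(F4)] For a path connected space $Y$ with fundamental group $\Gamma$, the
Hurewicz map fits into an exact sequence
\[
H_3(\Gamma)\to\pi_2(Y)_\Gamma\to H_2(Y)\to H_2(\Gamma)\to 0\,,
\]
where the subscript denotes coinvariants. See \cite[II.5 and VII.7]{Brown}.
In particular, $\pi_2(Y)\to H_2(Y)$ is surjective when $\Gamma$ is cyclic.
\end{itemize}

\subsection{The cover}

From now until Theorem \ref{thm:semisimple}, $G$ is compact, simple and simply
connected of rank $r\geqslant 1$, with maximal torus $T$. We abbreviate
\[
X=\Hom(\Z^2,G)\,,\qquad R=\Rep(\Z^2,G)\,,\qquad I=\{0,1,\dots,r\}\,.
\]
Let $\alpha_1,\dots,\alpha_r$ be simple roots and $\alpha_0$ the lowest root.
By (F1) the coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$ are a basis of
$\Lambda$. Thus \eqref{eq:relation} is, up to a scalar, the only linear relation
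among the $\alpha_k^\vee$ with $k\in I$, and any $r$ of them are a basis of
$\ti$.

\begin{notation*}
The letter $S$ always denotes a non-empty subset of $I$. As subscripts, $\{i\}$
and $\{i,j\}$ are shortened to $i$ and $ij$. We put
\[
\Lambda_S=\bigoplus_{k\in I\setminus S}\Z\alpha_k^\vee\subseteq\Lambda\,,\qquad
V_S=\bigoplus_{k\in I\setminus S}\R\alpha_k^\vee\subseteq\ti\,.
\]
\end{notation*}

By (F2), the exponential map identifies the simplex
\[
A=\{a\in\ti\mid\alpha_0(a)\geqslant-1,\ \alpha_1(a)\geqslant0,\ \dots,\
\alpha_r(a)\geqslant0\}
\]
with $G/\Ad$. For $a\in A$ let $\supp(a)\subseteq I$ be the set of indices for
which the inequality is strict. The points with support $S$ form an open face of
$A$, whose barycenter we call $b_S$. Note that $b_0=0$.

We recall why the centralizer $Z_G(\exp a)$ depends only on $S=\supp(a)$. It is
connected by (F3), it contains $T$, and its roots are the roots of $G$ that are
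integral at $a$. A positive root $\alpha$ satisfies
$0\leqslant\alpha(a)\leqslant-\alpha_0(a)\leqslant1$. If $\alpha(a)=0$, then
$\alpha$ is a sum of simple roots vanishing at $a$. If $\alpha(a)=1$, then
$0\notin S$ and $-\alpha-\alpha_0$ is such a sum, possibly empty. Hence
$\{\alpha_k\mid k\notin S\}$ is a system of simple roots for the centralizer.
Denoting this group by $G_S$, we conclude that its coroot lattice is
$\Lambda_S$, and that
\begin{equation} \label{eq:monotone}
G_{S'}\leqslant G_S\quad\text{whenever } S\subseteq S'\,.
\end{equation}

Let $p\co X\to A$ send $(x,y)$ to the conjugacy class of $x$, and define
\[
X_S=p^{-1}\{a\in A\mid S\subseteq\supp(a)\}\,,\qquad R_S=X_S/G\,.
\]
For $Y=X$ or $Y=R$, the sets $Y_0,\dots,Y_r$ form an open cover of $Y$, and
$Y_S=\bigcap_{i\in S}Y_i$. We write $\iota\co T\to Y_I\subseteq Y_S$ for the map
sending $y$ to the pair $(\exp b_I,y)$, or to its orbit.

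\begin{lemma} \label{lem:retraction}
There is a $G$-equivariant deformation retraction of $X_S$ onto
\[
F_S:=p^{-1}(b_S)\cong G\times_{G_S}G_S\,,
\]
where $G_S$ acts on itself by conjugation. For $a\in A$ with
$S\subseteq\supp(a)$, the retraction sends $(g\exp(a)g^{-1},y)$ to
$(g\exp(b_S)g^{-1},y)$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $a_t=(1-t)a+tb_S$, and define
\[
h_t(g\exp(a)g^{-1},y)=(g\exp(a_t)g^{-1},y)\,.
\]
We have $S\subseteq\supp(a_t)\subseteq\supp(a)$, so
$Z_G(\exp a)\leqslant Z_G(\exp a_t)$ by \eqref{eq:monotone}. Therefore the right
hand side is independent of the choice of $g$ and is a commuting pair in $X_S$.
The map $G\times A\times[0,1]\to G\times[0,1]$ given by
$(g,a,t)\mapsto(g\exp(a)g^{-1},t)$ is a closed surjection, and hence a quotient
map over every subset of its target. It follows that $h$ is continuous. It is
equivariant, and it fixes $F_S$ pointwise. Finally,
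$[g,y]\mapsto(g\exp(b_S)g^{-1},gyg^{-1})$ is a continuous bijection
$G\times_{G_S}G_S\to F_S$ of compact Hausdorff spaces.
\end{proof}

\subsection{The spaces $X_S$ and $R_S$}

\begin{lemma} \label{lem:hom}
The space $X_S$ is path connected, and $\iota_*\co\Lambda\to\pi_1(X_S)$ is
surjective with kernel $\Lambda_S$. Moreover, $H_2(X_I)\to H_2(X_i)$ is
surjective for each $i\in I$, and $X_0$ is $2$-connected.
\end{lemma}

\begin{proof}
The projection $F_S\to G/G_S$ is a fiber bundle with connected fiber $G_S$ and
simply connected base, and it has the section $\sigma(gG_S)=[g,1]$. Since
$\pi_2(G_S)=0$, its homotopy sequence gives isomorphisms
\[
\pi_1(G_S)\xrightarrow{\ \cong\ }\pi_1(F_S)\,,\qquad
\sigma_*\co\pi_2(G/G_S)\xrightarrow{\ \cong\ }\pi_2(F_S)\,.
\]
The retraction $X_S\to F_S$ turns $\iota$ into the inclusion of $T$ in the fiber
$G_S$, so the first assertion follows from (F1). Also $X_0\simeq F_0\cong G$ is
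$2$-connected.

The group $\pi_1(F_i)=\Lambda/\Lambda_i$ is cyclic, generated by
$\alpha_i^\vee$, so $\pi_2(F_i)\to H_2(F_i)$ is surjective by (F4). As $G_i/T$
is simply connected, $\pi_2(G/T)\to\pi_2(G/G_i)$ is surjective too. Thus the
composite $G/T\to G/G_i\xrightarrow{\sigma}F_i$ is surjective on $H_2$. This
composite equals
\[
G/T\to X_I\subseteq X_i\xrightarrow{\ \simeq\ }F_i\,,
\]
where the first map is $gT\mapsto(g\exp(b_I)g^{-1},1)$. Hence
$H_2(X_I)\to H_2(X_i)$ is surjective.
\end{proof}

\begin{lemma} \label{lem:rep}
The space $R_S$ is path connected, and $\iota_*\co\Lambda\to\pi_1(R_S)$ is
surjective with kernel $\Lambda\cap V_S$. Moreover, $R_i$ is contractible for
each $i\in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:retraction} and (F2) we have
$R_S\simeq F_S/G\cong G_S/\Ad\cong B/\Omega$, where $B$ is an alcove of $G_S$
and $\Omega$ is its stabilizer in $\widetilde W=\Lambda\rtimes W_{G_S}$. Use a
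$W_G$-invariant inner product to write $\ti=V_S\times V_S^\perp$. The roots of
$G_S$ vanish on $V_S^\perp$ and span the dual of $V_S$, so
$B=B'\times V_S^\perp$ for a compact convex polytope $B'\subseteq V_S$.

The group $\widetilde W$ acts on the two factors of $\ti$ separately, by
isometries on the first and by translations on the second. Thus $\Omega$
preserves $B'$ and fixes its barycenter. The linear contraction of $B'$ to this
point is $\Omega$-equivariant, so the projection $B/\Omega\to V_S^\perp/\Omega$
is a homotopy equivalence. By (F2), $\widetilde W$ is generated by $\Omega$ and
$\Lambda_S\rtimes W_{G_S}$, and the latter acts trivially on the second factor.
We obtain
\[
R_S\simeq V_S^\perp/\Omega=V_S^\perp/\widetilde W=\ti/(V_S+\Lambda)\,.
\]
Because $\ti\to\ti/(V_S+\Lambda)$ is $\widetilde W$-invariant, this equivalence
turns $\iota$ into the quotient map $\ti/\Lambda\to\ti/(V_S+\Lambda)$. As $V_S$
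is spanned by elements of $\Lambda$, the target is a torus with fundamental
group $\Lambda/(\Lambda\cap V_S)$. For $S=\{i\}$ it is a point, since
$V_i=\ti$.
\end{proof}

\section{The second homology groups} \label{sec:homology}

In this section $Y$ stands for either $X$ or $R$, and we set
\[
N_S=\begin{cases}\Lambda_S&\text{if } Y=X,\\
\Lambda\cap V_S&\text{if } Y=R.\end{cases}
\]
In both cases $N_I=0$, so $\iota$ identifies $\Lambda$ with
$\pi_1(Y_I)=H_1(Y_I)$. Lemmas \ref{lem:hom} and \ref{lem:rep} show that
\begin{itemize}
\item[(a)] each $Y_S$ is path connected, and $\pi_1(Y_I)\to\pi_1(Y_S)$ is
surjective with kernel $N_S$;
\item[(b)] $H_2(Y_I)\to H_2(Y_i)$ is surjective for each $i\in I$;
\item[(c)] $Y_0$ is $2$-connected.
\end{itemize}
These are the only properties of the cover that we will use.

\subsection{The Mayer--Vietoris argument}

We start with a standard property of the lowest non-vanishing homology group of
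a union.

\begin{lemma} \label{lem:mv}
Let $U=U_0\cup\dots\cup U_m$ be an open cover and let $E$ be a subspace of
$\bigcap_iU_i$. Suppose that $H_0(-,E)$ and $H_1(-,E)$ vanish on every
intersection of one or more of the $U_i$. Then they vanish on $U$, and
$H_2(U,E)$ is obtained from $\bigoplus_iH_2(U_i,E)$ by identifying the two
images of each element of $H_2(U_i\cap U_j,E)$, for all $i<j$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. The induction
hypothesis applies to $U'=\bigcup_{i<m}U_i$ and to
$U'\cap U_m=\bigcup_{i<m}(U_i\cap U_m)$. The relative Mayer--Vietoris sequence
of $U=U'\cup U_m$ therefore gives the vanishing statement and an exact sequence
\[
H_2(U'\cap U_m,E)\to H_2(U',E)\oplus H_2(U_m,E)\to H_2(U,E)\to0\,.
\]
By induction, $H_2(U',E)$ accounts for the identifications with $i<j<m$, and the
first group is generated by the images of the $H_2(U_i\cap U_m,E)$. These give
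the identifications with $j=m$.
\end{proof}

Define an abelian group
\[
M(Y)=\Big(\bigoplus_{i\in I}N_i\Big)\Big/
\big\langle\,[\lambda]_i-[\lambda]_j\;\big|\;i\neq j,\ \lambda\in N_{ij}\,\big\rangle\,,
\]
where $[\lambda]_i$ denotes $\lambda\in N_i$ placed in the $i$-th summand. Let
$\partial\co M(Y)\to\Lambda$ be given by $\partial[\lambda]_i=\lambda$.

\begin{proposition} \label{prop:kernel}
The space $Y$ is simply connected, and
\[
H_2(Y)\cong\ker(\partial\co M(Y)\to\Lambda)\,.
\]
Suppose that $Y'\in\{X,R\}$, that $f\co Y\to Y'$ maps each $Y_i$ into $Y'_i$,
and that $f\iota$ and $\iota$ are homotopic as maps $T\to Y'_I$. Then $f_*$ is
the restriction of the map $M(Y)\to M(Y')$ given by
$[\lambda]_i\mapsto[\lambda]_i$.
\end{proposition}

\begin{proof}
By (a) and van Kampen's theorem, $\pi_1(Y)$ is generated by the images of the
groups $\pi_1(Y_i)$, and hence by the image of $\pi_1(Y_I)$. The inclusion
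$Y_I\subseteq Y$ factors through $Y_0$, so by (c) it is trivial on $\pi_1$ and
on $H_2$. It follows that $Y$ is simply connected and that the sequence
\[
0\to H_2(Y)\to H_2(Y,Y_I)\to H_1(Y_I)=\Lambda
\]
is exact.

Now consider the homology sequences of the pairs $(Y_S,Y_I)$. By (a), the groups
$H_0(Y_S,Y_I)$ and $H_1(Y_S,Y_I)$ vanish, and the boundary map
$H_2(Y_S,Y_I)\to\Lambda$ has image $N_S$. By (b), the boundary map is injective
when $S=\{i\}$, so it identifies $H_2(Y_i,Y_I)$ with $N_i$. An element of
$H_2(Y_{ij},Y_I)$ with boundary $\lambda\in N_{ij}$ then maps to
$\lambda\in N_i$ and to $\lambda\in N_j$. Lemma \ref{lem:mv} yields an
isomorphism $H_2(Y,Y_I)\cong M(Y)$, under which the boundary map is $\partial$.

The last assertion follows from the naturality of the boundary maps, because
$f_*\co H_1(Y_I)\to H_1(Y'_I)$ is the identity of $\Lambda$.
\end{proof}

\subsection{The groups $M(X)$ and $M(R)$}

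Let $e_0,\dots,e_r$ be the standard basis of $\Q^I$, and let
$\epsilon\co\Q^I\to\Lambda\otimes\Q$ send $e_k$ to $\alpha_k^\vee$. The kernel
of $\epsilon$ is $\Q\,\n$, where $\n=(n_0^\vee,\dots,n_r^\vee)$. Since $D$ is
the least common multiple of the $n_i^\vee$, we have
\begin{equation} \label{eq:gcd}
\gcd\{D/n_0^\vee,\dots,D/n_r^\vee\}=1\,.
\end{equation}

For $\lambda\in N_i$ let $\phi[\lambda]_i\in\Q^I$ be the unique preimage of
$\lambda$ under $\epsilon$ whose $i$-th coordinate is zero. Explicitly, if
$\lambda=\epsilon(z)$ with $z\in\Z^I$, then
\begin{equation} \label{eq:phi}
\phi[\lambda]_i=z-\frac{z_i}{n_i^\vee}\,\n\,.
\end{equation}
If $\lambda\in N_{ij}\subseteq V_{ij}$, then the $j$-th coordinate of
$\phi[\lambda]_i$ is zero as well, so $\phi[\lambda]_i=\phi[\lambda]_j$. We have
thus defined a homomorphism $\phi\co M(Y)\to\Q^I$ with $\epsilon\phi=\partial$.

\begin{lemma} \label{lem:lattice}
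The map $\phi$ gives isomorphisms
\[
M(X)\cong\Z^I\qquad\text{and}\qquad M(R)\cong\Z^I+\tfrac1D\Z\,\n\,.
\]
\end{lemma}

\begin{proof}
For $m\in I$ put $\xi_m=[\alpha_m^\vee]_i$ with any $i\neq m$. This class does
not depend on $i$, because $\alpha_m^\vee\in N_{ij}$ for $i,j\neq m$, and it
satisfies $\phi(\xi_m)=e_m$. The $\xi_m$ generate $M(X)$, which proves the first
isomorphism.

Now let $Y=R$, so that $N_i=\Lambda$. The group $M(R)$ is generated by the
$\xi_m$ and the classes $[\alpha_i^\vee]_i$, and
$\phi[\alpha_i^\vee]_i=e_i-\n/n_i^\vee$. By \eqref{eq:gcd} the numbers
$1/n_i^\vee$ generate $\frac1D\Z$. Hence the image of $\phi$ is as stated.

To prove injectivity, fix $m\in I$ and consider the subgroup
\[
L=\{[\mu]_m+c\,\xi_m\mid\mu\in\Lambda,\ c\in\Z\}\leqslant M(R)\,.
\]
The map $\phi$ is injective on $L$. Indeed, if $\phi([\mu]_m+c\,\xi_m)=0$, then
the $m$-th coordinate shows that $c=0$, and applying $\epsilon$ shows that
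$\mu=0$.

We claim that $d\cdot M(R)\subseteq L$ for $d=D/n_m^\vee$. Let $i\neq m$ and
$\lambda=\epsilon(z)$ with $z\in\Z^I$. By \eqref{eq:phi}, the $m$-th coordinate
of $\phi[d\lambda]_i$ is
\[
c=dz_m-z_iD/n_i^\vee\,,
\]
which is an integer. Therefore $\mu=d\lambda-c\,\alpha_m^\vee$ lies in
$\Lambda\cap V_{im}=N_{im}$, and
\[
d[\lambda]_i=[\mu]_i+c\,\xi_m=[\mu]_m+c\,\xi_m\in L\,.
\]
This proves the claim. It follows that $\ker\phi$ is annihilated by
$D/n_m^\vee$. As $m$ was arbitrary, \eqref{eq:gcd} gives $\ker\phi=0$.
\end{proof}

\section{The proofs of Theorems \ref{thm:semisimpleintro} and
\ref{thm:mainintro}} \label{sec:proofs}

\begin{theorem} \label{thm:main}
For $G$ compact, simple and simply connected, the groups $\pi_2(\Hom(\Z^2,G))$
and $\pi_2(\Rep(\Z^2,G))$ are infinite cyclic. The quotient map sends a
generator of the first to $D$ times a generator of the second, where
$D=\lcm\{n_0^\vee,\dots,n_r^\vee\}$.
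\end{theorem}

\begin{proof}
By Proposition \ref{prop:kernel} and the Hurewicz theorem,
$\pi_2(Y)\cong H_2(Y)\cong\ker\partial$ for $Y=X$ and $Y=R$. Since $\phi$ is
injective and $\partial=\epsilon\phi$, it identifies this kernel with
$\phi(M(Y))\cap\Q\,\n$. Using Lemma \ref{lem:lattice} and $n_0^\vee=1$, we find
\begin{align*}
\pi_2(X)&\cong\Z^I\cap\Q\,\n=\Z\,\n\,,\\
\pi_2(R)&\cong\big(\Z^I+\tfrac1D\Z\,\n\big)\cap\Q\,\n=\tfrac1D\Z\,\n\,.
\end{align*}
The quotient map $X\to R$ respects the covers and commutes with $\iota$, so by
Proposition \ref{prop:kernel} it induces $[\lambda]_i\mapsto[\lambda]_i$. The
formula for $\phi$ is the same for $X$ and $R$. Hence the induced map on $\pi_2$
is the inclusion $\Z\,\n\subseteq\frac1D\Z\,\n$.
\end{proof}

\begin{lemma} \label{lem:center}
For central elements $u,v\in G$, the map $(x,y)\mapsto(ux,vy)$ induces the
identity of $\pi_2(X)=H_2(X)$.
\end{lemma}

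\begin{proof}
The map $f(x,y)=(x,vy)$ preserves each $X_i$. The center of $G$ lies in $T$, and
a path from $v$ to $1$ in $T$ gives a homotopy from $f\iota$ to $\iota$ in
$X_I$. By Proposition \ref{prop:kernel}, $f_*$ is the identity. The map
$(x,y)\mapsto(ux,y)$ is conjugate to a map of this form by the homeomorphism
$(x,y)\mapsto(y,x)$, so it induces the identity as well.
\end{proof}

\begin{theorem} \label{thm:semisimple}
If $G$ is a compact connected semisimple Lie group whose Lie algebra has $s$
simple factors, then there is an exact sequence
\[
0\to \Z^s\to H_2(\Hom(\Z^2,G)_{\BONE})\to H_2(\pi_1(G)^2)\to 0\,.
\]
\end{theorem}

\begin{proof}
Write $G=\tilde G/C$, where $\tilde G=K_1\times\dots\times K_s$ is a product of
compact, simple, simply connected groups and $C\cong\pi_1(G)$ is a finite
central subgroup. By Proposition \ref{prop:kernel} and Theorem \ref{thm:main},
the space
\[
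\tilde X=\Hom(\Z^2,\tilde G)=\Hom(\Z^2,K_1)\times\dots\times\Hom(\Z^2,K_s)
\]
is simply connected and has $\pi_2(\tilde X)\cong\Z^s$.

The preimage of $\Hom(\Z^2,G)$ under the covering $\tilde G^2\to G^2$ consists
of the pairs whose commutator lies in $C$. In this preimage $\tilde X$ is open,
closed, path connected and invariant under $C^2$. Its image is therefore
$\Hom(\Z^2,G)_{\BONE}$, and $\tilde X$ is the universal cover of that space,
with deck group $C^2$ (compare \cite[Lemma 2.2]{Goldman}). By
Lemma \ref{lem:center}, applied to each factor, $C^2$ acts trivially on
$\pi_2(\tilde X)$. Thus (F4) becomes
\[
H_3(C^2)\to\Z^s\to H_2(\Hom(\Z^2,G)_{\BONE})\to H_2(C^2)\to0\,.
\]
The first map is zero, because $H_3(C^2)$ is finite.
\end{proof}

\end{document}
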